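# Infinitely many symmetry-breaking resonances in the capillary–gravity Whitham equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mæhlen and Seth constructed small asymmetric periodic travelling waves of the capillary–gravity Whitham equation with wave numbers (2,5). They conjectured that infinitely many coprime pairs occur. We prove this conjecture. Along an infinite sequence of pairs $(k,3k\pm1)$, the number of nondegenerate symmetry-breaking bifurcation points grows at least linearly in $k$, and we find their limiting distribution. Their surface tensions are dense in an interval containing $(0,1/4]$.

## 1. Introduction

Travelling waves of the capillary–gravity Whitham equation solve
$$(M_T-c)u+u^2=0,$$
where $M_T$ has symbol $m_T(\xi)=\sqrt{(1+T\xi^2)\tanh\xi/\xi}$. For coprime $k_1<k_2$ and $0<T<1/3$ there are unique $c,\kappa>0$ with $m_T(\kappa k_1)=m_T(\kappa k_2)=c$. Define $u=\sum_{a+b\ge1}u_{ab}z_1^az_2^b$ by
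$$u_{10}=u_{01}=\tfrac12,\qquad u_{ab}=\frac{(u^2)_{ab}}{c-m_T(\kappa(ak_1-bk_2))}\quad(2\le a+b\le k_1+k_2-2),$$
and put $\phi(T;k_1,k_2)=(u^2)_{k_2-1,k_1}$. A zero at which $\phi$ changes sign is a *symmetry-breaking point*. It is *nondegenerate* if the zero is simple.

### Known results

Small symmetric periodic waves were classified in [2]. Mæhlen and Seth [5] proved the following for $k_1\ge2$.

* Asymmetric periodic waves of arbitrarily small amplitude bifurcate from every symmetry-breaking point.
* At a nondegenerate point there is an analytic four-parameter family of solutions. With the period scaled to $2\pi$, it has the form $r_1\cos k_1(x+\theta_1)+r_2\cos k_2(x+\theta_2)+O(r^2)$, with $c,\kappa,T$ changed by $O(r^2)$. These waves are asymmetric exactly when $r_1r_2\ne0$ and $\theta_1-\theta_2\notin\frac{\pi}{k_1k_2}\mathbb Z$.
* The pair $(2,5)$ has a symmetry-breaking point.

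Their evidence for other pairs, and for nondegeneracy even of $(2,5)$, is numerical. They conjectured that infinitely many pairs occur. Seth [6] extended the bifurcation criterion to a class of equations. Wang, Yan and Zhou [7] constructed asymmetric periodic Euler waves by a different mechanism, using concentrated vortices. They also report forthcoming computer-assisted work of Buffoni, Dahne, Ehrnström and Seth on resonant Euler waves. I know of no earlier result giving infinitely many pairs.

### The new result

Section 2.3 defines a number $T_*\in(1/4,1/3)$ and an explicit continuous function $\vartheta:(0,1/3)\to[0,\pi)$. This function vanishes on $[T_*,1/3)$, is analytic and nonconstant on $(0,T_*)$, and satisfies $\vartheta(0+)>0.65\pi$.

**Theorem.** *There are a sign $\sigma\in\{\pm1\}$ and an infinite set $\mathcal K\subset\mathbb N$ with the following property. For every compact interval $I\subset(0,1/3)$, the number of simple zeros of $\phi(\,\cdot\,;k,3k+\sigma)$ in $I$ is*
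$$\frac k\pi\int_I|\vartheta'(T)|\,dT+o(k)\qquad(k\to\infty,\ k\in\mathcal K).$$
*The same formula holds for all zeros in $I$, counted with multiplicity.*

**Corollary.**

1. *Infinitely many coprime pairs give rise to small asymmetric periodic waves.*
2. *For large $k\in\mathcal K$, the pair $(k,3k+\sigma)$ has at least $0.65k$ nondegenerate symmetry-breaking points. Each carries the four-parameter family above.*
3. *Every open subinterval of $(0,T_*)$ contains such a point for all large $k\in\mathcal K$.*

The proof does not identify $\sigma$ or $\mathcal K$.

### Method

The normal form at the 1:3 resonance has an explicit homoclinic orbit. Its complex singularities bound the growth of $\phi$ in $k$. Section 3 shows that the theorem follows if this bound is attained at one suitable value of $T$.

The main difficulty is to prove that it is attained. This resembles the nonvanishing of a Stokes constant, which is often checked by computer (see [1]). We argue by contradiction. If the bound were not attained, certain generating functions would be entire and of polynomial growth. This would force $\phi\equiv0$ for large $k$, which is false.

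The classical ideas used are Lindelöf's summation by contour integrals, the truncated Laplace transform of Borel–Ritt, Gevrey bounds for normal forms (compare [4]), and Lazutkin's approach to separatrix splitting.

## 2. Setting

### 2.1 The symbol

We prescribe the resonant wave numbers $h(1-\delta)$ and $h(3+\delta)$, with $h>0$ and $\delta$ small. The pair $(k_1,k_2)=(k,3k+\sigma)$ corresponds to
$$N=k_1+k_2=4k+\sigma,\qquad\delta=\sigma/N,\qquad\kappa=4h/N.$$
Let
$$G(x)=\sqrt x\coth\sqrt x=1+2\sum_{n\ge1}\frac{x}{x+\pi^2n^2},$$
and let $G_1$ be its affine interpolant at $x_1=h^2(1-\delta)^2$ and $x_2=h^2(3+\delta)^2$. Resonance means $G_1(x)=(1+Tx)/c^2$. So $T$ is analytic in $(h,\delta)$, and
$$T(h,0)=\frac{\tanh^2h}{3h^2}.$$
This is a diffeomorphism from $(0,\infty)$ onto $(0,1/3)$. It therefore suffices to count zeros in $h$.

Put $x=h^2p^2$ and $\mu(p)=m_T(hp)/c=\sqrt{G_1(x)/G(x)}$. Define $\ell=1/d$, where
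$$d(p)=\frac{90(1-\mu)}{h^4}=\frac{180\,(p^2-(1-\delta)^2)((3+\delta)^2-p^2)}{G(x)(1+\mu)}\sum_{n\ge1}\frac{\pi^2n^2}{(x+\pi^2n^2)(x_1+\pi^2n^2)(x_2+\pi^2n^2)}.$$
For fixed $p$ this is holomorphic at $h=0$, where it equals $(p^2-(1-\delta)^2)((3+\delta)^2-p^2)$.

The real zeros of $d$ are simple. They are
$$\lambda_j=j-\delta\nu_j,\qquad j\in\mathsf J=(1,-3,-1,3),\qquad(\nu_j)=(1,1,-1,-1).$$
Also $|d|\asymp|p|^{1/2}$ at infinity. Hence, for $(h,\delta)$ in a complex neighbourhood of $(h_1,0)$ with $h_1>0$, the function $d$ is holomorphic in a fixed strip about $\mathbb R$ and has no other zeros there.

We index $\mathbb C^4$ by $\mathsf J$. Write $\mathbf j=\operatorname{diag}(j)$, $\Lambda=\operatorname{diag}(\nu_j)$ and $(\mathsf SY)_j=Y_{-j}$. Let $\operatorname{pr}$ be the projection onto the components $j=-1,3$.

### 2.2 The formal solution

Put $w=e^y$, $z_1=e^{i\theta}w$, $z_2=e^{-3i\theta}w$ and $P=-i\partial_\theta-\delta\partial_y$. For $\delta=\sigma/N$ the equation
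$$d(P)U=U^2,\qquad U=z_1+z_2+\cdots$$
is uniquely solvable through degree $N-2$. Set
$$\Phi_N=(U^2)_{k_2-1,k_1},\qquad\Phi_N^*=(U^2)_{k_2,k_1-1}.$$
By homogeneity, $\phi$ is a positive analytic multiple of $\Phi_N(h)$.

**Lemma 1.** *Let $V$ be a power series in $w$ whose coefficients are trigonometric polynomials in $\theta$. Suppose $V=U$ through degree $L$, where $N/2\le L\le N-2$. Then the coefficient of $z_1^{k_2}z_2^{k_1}=e^{i\sigma\theta}w^N$ in*
$$\mathcal L(V)=\tfrac13V^3-\tfrac12V\,d(P)V$$
*equals $\Phi_N/k_2=\Phi_N^*/k_1$.*

*Proof.* Write $[\,\cdot\,]$ for this coefficient. The monomial is annihilated by $P$ and $d$ is even. So the first variation of $[\mathcal L]$ in the direction $Z$ is $[Z(V^2-d(P)V)]$. Terms of degree greater than $L$ therefore do not affect $[\mathcal L]$, and we may take $V$ to be $U$ truncated at degree $N-2$.

Let $s=[V\,d(P)V]$. It is the sum of $U_{ab}(U^2)_{k_2-a,k_1-b}$ over $2\le a+b\le N-2$. The summand is invariant under $(a,b)\mapsto(k_2-a,k_1-b)$. Applying $z_1\partial_{z_1}$ to $V^3/3$ gives $k_2[V^3]/3=k_2s/2+\Phi_N$. The second identity follows by using $z_2\partial_{z_2}$. ∎

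**Lemma 2.** *If $\sigma=1$ and $k\ge2$, then $\Phi_N\not\equiv0$.*

*Proof.* Write $L_n=\ell(4n/N)$. Let $n>k_2$, and continue $\kappa$ along $[0,i\pi/(2n)]$. The function $G$ is strictly concave on $(-\pi^2,\infty)$, positive on $(-\pi^2/4,0]$, and has a simple zero at $-\pi^2/4$. Hence $G_1>0$ on $[-\pi^2/4,0]$ along this path. It follows that $L_n$ has a square-root branch point at the endpoint, while all nonresonant $L_{n'}$ with $n'<n$ are meromorphic there. Consequently, if $A,B$ are polynomials in those $L_{n'}$, then $A+BL_n\equiv0$ implies $B\equiv0$.

For real $h$ and $2\le a\le4$ we have $(U^2)_{a0}>0$, since $L_{2k},L_{3k}>0$. For $a\ge5$,
$$(U^2)_{a0}=2L_{(a-1)k}(U^2)_{a-1,0}+(\text{a polynomial in lower }L_n).$$
By induction, $(U^2)_{k_2,0}\not\equiv0$. Also $(U^2)_{0,k_1}\neq0$ for real $h$, because all its terms have the same sign.

The largest index occurring in $\Phi_N$ is $k_1k_2$, and $\Phi_N$ is affine in $L_{k_1k_2}$. By the stationarity in Lemma 1, its derivative with respect to this variable is $k_2(U^2)_{k_2,0}(U^2)_{0,k_1}\not\equiv0$. ∎

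### 2.3 The normal form

In this subsection $\delta=0$ and $\ell_j=\ell(j)$. For $A=\sum_{j\in\mathsf J}Y_je^{ij\theta}$ define
$$F_0(Y)_j=\nu_jY_j-\frac{2}{d'(j)}\big(A\,\ell(-i\partial_\theta)A^2\big)_j=\nu_jY_j-\frac1{d'(j)}\frac{\partial\mathcal Q}{\partial Y_{-j}},$$
where
$$\mathcal Q=2\ell_0(Y_1Y_{-1}+Y_3Y_{-3})^2+\ell_2(Y_1^2+2Y_3Y_{-1})(Y_{-1}^2+2Y_{-3}Y_1)+4\ell_4Y_1Y_{-1}Y_3Y_{-3}+\ell_6Y_3^2Y_{-3}^2 .$$
Let $Y^0=aw(1,1,0,0)+O(w^3)$ be the power series solution of $\partial_yY=F_0(Y)$.

In the variables $v_j=|d'(j)|^{1/2}Y_j$ the system has the first integrals $v_1v_{-1}+v_3v_{-3}-\mathcal Q$ and $v_1v_{-1}-3v_3v_{-3}$. Both vanish on $Y^0$. Put $J=v_3v_{-3}$ and $s_\pm=v_{\pm1}^3v_{\mp3}$. On $Y^0$ we have $\mathcal Q=\beta J^2+\gamma(s_++s_-)$ with $\gamma>0$, and
$$\gamma(s_++s_-)=4J-\beta J^2,\qquad\gamma(s_+-s_-)=J',\qquad s_+s_-=27J^4.\tag{1}$$
Thus $((1/J)')^2=(4/J-\beta)^2-108\gamma^2$. We fix the analytic function $a=a(h)>0$ so that
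$$J=\frac4{6\sqrt3\,\gamma\,(\chi+\cosh4y)}.$$
Here $\chi=\beta/(6\sqrt3\gamma)$. Explicitly,
$$\chi=\frac{2\ell_0(1+\rho^2)^2+\ell_2(1+4\rho^2)+4\ell_4\rho^2+\ell_6\rho^4}{4\ell_2\rho},\qquad\rho=\sqrt{\frac{d'(1)}{3|d'(3)|}}.\tag{2}$$

The logarithmic derivatives of the $v_j$ are affine in $J$ and $s_\pm/J$. So $Y^0$ continues, with nonzero components, along every path avoiding
$$\Sigma=\{y:\cosh4y=-\chi\}.$$
All this extends to complex $h$ near $[0,\infty)$. Put $g(h)=\max\{\operatorname{Re}y:y\in\Sigma\}$.

**Lemma 3.** *We have $\chi(0)=-6977/3402$, $\chi(\infty)>0.47$, and $\chi<1$ on $[0,\infty)$. The function $\chi+1$ has exactly one zero $h_*$. This zero is simple, and $T_*:=T(h_*,0)>1/4$.*

The elementary proof is in the Appendix. Define $\vartheta=\arccos(-\chi)$ for $h>h_*$ and $\vartheta=0$ for $h\le h_*$. Through $T=T(h,0)$, this is the function in the Theorem.

Near real $h>h_*$ we have $g=|\operatorname{Im}\vartheta|/4$. For small real $h$ we have
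$$\Sigma=\{\pm g\}+\tfrac{i\pi}2\mathbb Z,\qquad0.3<g<0.35.$$

## 3. The theorem follows from one lower bound

Put $\Psi_N=a^NN^{-N/2}\Phi_N$. Sections 4–6 prove the following.

**Proposition 4.** *There are $h\in(0,h_*)$, a sign $\sigma$, and an infinite sequence of $N\equiv\sigma\pmod 4$ along which $N^{-1}\log|\Psi_N(h)|\to g(h)$.*

We first derive a contour formula for $\Psi_N$.

**Lemma 5.** *For each $h_1>0$ there is $\eta>0$ such that the following holds for complex $h$ near $h_1$. Let $\psi(\zeta)=\zeta\exp(\Theta(\zeta^4)/4)$, where $\Theta(Z)=\sum\Theta_nZ^n$ is a polynomial depending holomorphically on $h$, with $\sum n|\Theta_n|\le\eta$. Suppose $Y^0$, evaluated at $w=\psi(\zeta)$, is holomorphic for $|\zeta|<1$. Then*
$$\Psi_N=\frac1{2\pi i}\oint_{|\zeta|=1}H_N\,\psi^{-N-1}\,d\psi.\tag{3}$$
*Here $H_N$ is polynomial in $\zeta$ and holomorphic in $h$, and $\max_{|\zeta|=1}|H_N|\le e^{o(N)}$ locally uniformly in $h$. Its coefficients are real when $h$ and $\Theta$ are real.*

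*Proof.* Fix $r<1$ and $L=\lfloor2N/3\rfloor$. Work modulo $\zeta^{L+1}$ in the algebra with norm
$$\Big\|\sum v_{jn}e^{ij\theta}\zeta^n\Big\|=\sum|v_{jn}|r^n.$$
We have $D:=\partial_y=qD_0$, where $D_0=\zeta\partial_\zeta$ and $\|q-1\|\le C\eta$ independently of $r$.

Thus $\delta D$ is within $C\eta$ of a diagonal operator with spectrum in $\sigma[0,2/3]$. By Neumann series and Cauchy's formula, bounded holomorphic functions on a fixed neighbourhood of that interval give uniformly bounded functions of $\delta D$. Similarly, $(D-\Lambda)^{-1}$ and $D(D-\Lambda)^{-1}$ are uniformly bounded on multiples of $\zeta^2$.

Let $\Pi$ project onto the modes $j\in\mathsf J$. Then $\ell(P)(1-\Pi)$ is uniformly bounded. For $j\in\mathsf J$ write $d(j-\delta n)=-\delta(n-\nu_j)e_j(\delta n)$. The functions $1/e_j$ are holomorphic and bounded near $\sigma[0,2/3]$, and $e_j(0)=d'(j)+O(\delta)$.

Put $\varepsilon^2=\delta$ and $U(\varepsilon az_1,\varepsilon az_2)=\varepsilon A+\varepsilon^2B$, with $\Pi A=A$ and $\Pi B=0$. The equation becomes
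$$B=\ell(P)(1-\Pi)(A+\varepsilon B)^2,\qquad(D-\Lambda)A=-e(\delta D)^{-1}\Pi(2AB+\varepsilon B^2).$$
For bounded $A$, contraction gives $B=\ell(P)A^2+O(\varepsilon)$.

Write $A=A^0+Z$, where $A^0=\sum Y_j^0e^{ij\theta}$ and $Z=O(\zeta^2)$. Apply $(D-\Lambda)^{-1}$ to the second equation. Replacing a multiplier by its value at $\delta=0$ produces an error $\delta D\,O(1)+O(\delta)$. This contributes only $O(\delta)$, because $DA^0$, $(D-\Lambda)^{-1}D$ and
$$(D-\Lambda)^{-1}A^0D=(D-\Lambda)^{-1}\big(D\circ A^0-(DA^0)\big)$$
are bounded. The equation therefore has the form
$$(1+\mathcal T)Z=O(|\varepsilon|+\|Z\|^2),$$
with a holomorphic right side.

The operator $\mathcal T$ comes from a fixed operator on the untruncated algebra. That operator is compact, because of the factor $(D-\Lambda)^{-1}$, and it strictly raises the order in $\zeta$. So $1+\mathcal T$ is invertible there. Its inverse preserves orders, and hence passes to all truncations with a uniform bound. Contraction gives $\|Z\|=O(\varepsilon)$. By formal uniqueness, this solution is the given series.

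Let $V$ be the polynomial representative of $\varepsilon A+\varepsilon^2B$. Let $H_N$ be $k_2(|\varepsilon|/\varepsilon)^N$ times the $e^{i\sigma\theta}$ mode of $\mathcal L(V)$, truncated at degree $N$ in $\zeta$. Lemma 1 gives (3).

The same functional calculus applies to $d(P)$ through degree $N$, since $d$ has no poles in the strip. Only modes $|j|\le3L$ occur in $V$. Thus $\|H_N\|\le C_rN^C$, and $|H_N|\le C_rN^Cr^{-N}$ on the unit circle. Since $H_N$ does not depend on $r$, the bound follows.

Finally, only monomials with $n\equiv j\pmod4$ occur. For real data their coefficients lie in $(\varepsilon/|\varepsilon|)^j\mathbb R$, which proves the reality statement. ∎

Taking $\Theta$ constant gives, locally uniformly near $(0,\infty)$,
$$N^{-1}\log|\Psi_N|\le g+o(1).\tag{4}$$

We use the compactness theorem for subharmonic functions [3, Theorem 4.1.9]. With the maximum principle it gives:

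**(★)** Let $v_N$ be subharmonic on a connected open set, with $v_N\le o(1)$ locally uniformly. If $\sup_Ev_N\to0$ for one compact set $E$, then $v_N\to0$ in $L^1_{\rm loc}$.

### Proof of the Theorem

Let $N$ run through the sequence of Proposition 4, and put $v_N=N^{-1}\log|\Psi_N|$. Take a thin neighbourhood of $(0,h_*]$ and remove $[h_*,\infty)$. By Lemma 3, $g$ is harmonic on the resulting connected set. By (4) and (★), $v_N\to g$ there in $L^1_{\rm loc}$.

**A decomposition near $h_1>h_*$.** For small $\eta>0$ let
$$\Theta^0(Z)=\eta\big(Z^2/2-2Z\cos\varphi_0+1/2+\cos^2\varphi_0\big),$$
where $\varphi_0\in(0,\pi)$ solves $\varphi_0-\frac\eta2\sin2\varphi_0=\vartheta(h_1)$. Then $\operatorname{Re}\Theta^0(e^{i\varphi})=\eta(\cos\varphi-\cos\varphi_0)^2$.

Obtain $\Theta$ by adding the cubic that has values $\pm i(\vartheta(h)-\vartheta(h_1))$ and zero derivative at $e^{\pm i\varphi_0}$. For $h$ in a small disc $\mathcal O$ about $h_1$, the map $Ze^{\Theta(Z)}$ is injective on the closed unit disc and sends $e^{\pm i\varphi_0}$ to $e^{\pm i\vartheta(h)}$. It therefore omits these two singular values of $w^4$ in the open disc, and Lemma 5 applies. The minima of its modulus on the two semicircles remain at $e^{\pm i\varphi_0}$.

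Split (3) according to the sign of $\operatorname{Im}\zeta^4$. This gives
$$\Psi_N(h)=e^{-iN\vartheta(h)/4}E_N(h)+e^{iN\vartheta(h)/4}\,\overline{E_N(\bar h)},\qquad|E_N|\le e^{o(N)},\tag{5}$$
with $E_N$ holomorphic in $\mathcal O$.

**Propagation.** Suppose $v_N\to g$ on some open subset of $\mathcal O$. Where $\operatorname{Im}\vartheta\neq0$, one term of (5) is exponentially small. So (★) gives $N^{-1}\log|E_N|\to0$ throughout $\mathcal O$. Then (5) gives $v_N\to g$ throughout $\mathcal O$.

Chaining such discs, we obtain $v_N\to g$ in $L^1_{\rm loc}$ on a neighbourhood of $(0,\infty)$. Taking Laplacians, the zero-counting measures divided by $N$ converge to
$$\frac1{2\pi}\Delta g=\frac{|\vartheta'(h)|}{4\pi}\,dh,$$
a measure on the real axis. So a compact real interval $I$ contains at most $\frac N{4\pi}\int_I|\vartheta'|+o(N)$ zeros, counted with multiplicity.

**Real simple zeros.** On a smaller disc in $\mathcal O$ write $E_N=B_Ne^{q_N}$, where $B_N$ is the monic polynomial formed from the zeros of $E_N$. Since $N^{-1}\log|E_N|\to0$, we have $\deg B_N=o(N)$ and $\operatorname{Re}q_N/N\to0$. Hence $q_N'=o(N)$ locally uniformly.

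Remove the real linear factors of $B_N$. Each remaining factor changes its argument by at most $\pi$ along $\mathbb R$. On the real axis $\Psi_N=2\operatorname{Re}(e^{-iN\vartheta/4}E_N)$. Dividing $I$ into short intervals on which $\vartheta$ is monotone, we find at least $\frac N{4\pi}\int_I|\vartheta'|-o(N)$ sign changes.

This matches the upper bound. Since a multiple sign-changing zero has multiplicity at least three, the multiple zeros contribute only $o(N)$. As $N=4k+\sigma$, the Theorem follows. The Corollary then follows from [5]. ∎

## 4. A formal reduction for small $h$

For $(h,\delta)$ near $0$, subtracting principal parts gives
$$\ell(p)=\sum_{j\in\mathsf J}\frac{c_j}{p-\lambda_j}+h^4R(hp),\qquad c_j=\frac1{d'(\lambda_j)}.$$
Here $R(\xi)$ is $1/(90(1-m_T(\xi)/c))$ minus its principal parts at the four poles near $0$. By Cauchy's formula it is holomorphic in $(\xi,h,\delta)$, for $\xi$ in a fixed strip $|\operatorname{Im}\xi|<2b$.

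In that strip $R=O(|\xi|^{-1/2})$ and $R'=O(|\xi|^{-3/2})$ at infinity. Decompose $R(\cdot\pm ib)$ dyadically and use $\|\hat\varphi\|_1\le C\|\varphi\|_2^{1/2}\|\varphi'\|_2^{1/2}$. We get
$$R(\xi)=\int_{\mathbb R}\hat R(s)e^{is\xi}\,ds,\qquad\int|\hat R(s)|e^{b|s|}\,ds\le C.\tag{6}$$

Call a monomial $X^\alpha$ in component $j$ *resonant* if $\sum_ii\alpha_i=j$. By parity there are none of degree two. We define formal series $\mathcal U(X)$ and $\mathbf f(X)=O(X^3)$, and a polynomial $Q(X)$ with terms of degrees 2 and 3, by
$$(\mathcal P-\lambda_j)(X_j+Q_j)=c_j\,\mathcal U^2,\qquad\mathcal U=\sum_j(X_j+Q_j)+W,\qquad W=h^4R(h\mathcal P)\,\mathcal U^2,\tag{7}$$
where $\mathcal P=\mathcal P_0+\mathbf f\cdot\nabla$ and $\mathcal P_0=\sum\lambda_jX_j\partial_j$.

We require $Q$ to be nonresonant and the cubic part $\mathbf f_3$ of $\mathbf f$ to be resonant. Then (7) has a unique solution, found degree by degree. The polynomials $Q$ and $\mathbf f_3$ are holomorphic near $(h,\delta)=0$. Uniqueness gives $\mathbf f(\mathsf SX)=-\mathsf S\mathbf f(X)$.

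Substitute $X=\varepsilon e^{i\mathbf j\theta}Y$, with $\varepsilon^2=\delta=1/\omega$. The equation $PX=\lambda X+\mathbf f(X)$ becomes
$$\mathcal DY:=(\partial_y+i\omega\partial_\theta)Y=F(\theta,Y),\tag{8}$$
where $F=\Lambda Y-\varepsilon^{-3}e^{-i\mathbf j\theta}\mathbf f(\varepsilon e^{i\mathbf j\theta}Y)$. At $\varepsilon=0$, this is the normal form $F_0$.

More generally, call a field $F$ *admissible* if
$$F=\Lambda Y+O(Y^3),\qquad F(\theta,Y)=e^{-i\mathbf j\theta}F(0,e^{i\mathbf j\theta}Y),\qquad F(-\theta,\mathsf SY)=-\mathsf SF(\theta,Y).$$
Write $\mathcal N=F-\Lambda Y$. A formal solution $\sum Y_{ln}e^{il\theta+ny}$ of (8) satisfies
$$(n-l\omega-\Lambda)Y_{ln}=\mathcal N_{ln}.$$
Take $\omega=\sigma N$ with $N$ an integer, and leading term $aw(1,1,0,0)$. The recursion is solvable through degree $N-2$. The first obstruction is
$$b_N^\sigma=\operatorname{pr}\mathcal N_{\sigma,N-1}\in\mathbb C^2.$$
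It vanishes unless $N\equiv\sigma\pmod4$, because $e^{i\mathbf j\theta}Y$ is a series in $z_1,z_2$.

For the field given by (7),
$$b_N^\sigma=-\varepsilon^{N-4}a^{N-1}(c_{-1}\Phi_N,\ c_3\Phi_N^*),\qquad\text{so}\qquad|b_N^\sigma|\asymp N^2|\Psi_N|.\tag{9}$$
To see this, let $X(z)$ be the formal solution with leading term $(z_1,z_2,0,0)$. Its residual has order $N-1$. So composition with $X$ intertwines $\mathcal P$ and $P$, through degree $N-1$, on series of order at least two. By (7), $\mathcal U\circ X=U$ through degree $N-2$. In degree $N-1$, the first equation of (7) equates the obstructed coefficient of $\mathbf f_j(X)$ with that of $c_jU^2$. Rescaling gives (9).

For $r>0$ and $\tau\in\mathbb R$, give $X_j$ the weight $re^{j\tau}$ and use the corresponding $\ell^1$ norm on $L$-jets. For vectors put $\|\mathbf f\|=\max_je^{-j\tau}\|\mathbf f_j\|$.

**Lemma 6.** *There is $b_1>0$, independent of $\tau$ and $L$, with the following property. Let $(h,\delta)$ be small and $r\le r_0(\tau)$. Assume either*

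*(i) $h\ge0$ and $hL(r^2+|\delta|)\le b_1$, or*

*(ii) $h\in\mathbb C$, $\tau=0$ and $|h|L\le b_1$.*

*Then the $L$-jet of $\mathbf f$ is holomorphic in the parameters, and $\|\mathbf f-\mathbf f_3\|\le C_\tau r^4$.*

*Proof.* Since $\mathbf f_3$ is resonant, $\|\mathbf f_3\|\le Cr^3$ with $C$ independent of $\tau$. Suppose inductively that the terms already constructed satisfy $\|\mathbf f-\mathbf f_3\|\le r^3$ and $\|W\|\le r$. Then $\|\mathcal P-\mathcal P_0\|\le CLr^2$.

In case (i), $\|e^{ish\mathcal P}\|\le e^{b|s|}$ for real $s$ if $b_1$ is small, and (6) bounds $R(h\mathcal P)$. In case (ii), $\|h\mathcal P\|\le b$, and the Taylor series of $R$ does so. Hence $\|W\|\le C_\tau r^2$ through the next degree.

The quadratic part of $W$ is $W_2=h^4R(h\mathcal P_0)(\sum X_j)^2$. On quadratic polynomials $\mathcal P-\mathcal P_0$ has norm $O(r^2)$. Duhamel's formula in case (i), or the resolvent identity in case (ii), therefore gives $\|W-W_2\|\le C_\tau r^3$.

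Finally,
$$\mathbf f=(1+DQ)^{-1}\big((c_j)_j\,\mathcal U^2-(\mathcal P_0-\lambda)Q\big).$$
Replacing $W$ by $W_2$ changes the right side by $O_\tau(r^4)$, and leaves a convergent series whose 3-jet is $\mathbf f_3$. This proves the estimate and closes the induction for small $r$. ∎

## 5. Admissible perturbations of the normal form

Fix a small $h\ge0$, and with it $F_0$, $Y^0$, $g$ and $\Sigma$. We say that $F$ is *$\eta$-close* along a piece of orbit if it is holomorphic and $|F-F_0|\le\eta$ for $|\operatorname{Im}\theta|\le1$ and $Y$ in a fixed neighbourhood of the closure of that piece.

Composition with $F$ in the Fourier algebras below is defined by Taylor expansion about the orbit. All constructions depend holomorphically on $F$, and all constants are locally uniform in $h$.

**Lemma 7.** *Let $r<e^{-g}$. If admissible fields $F,\tilde F$ are sufficiently close to $F_0$ along $Y^0(\{|w|\le r\})$, then*
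$$|b_N^\sigma(F)|\le Cr^{-N},\qquad|b_N^\sigma(F)-b_N^\sigma(\tilde F)|\le Cr^{-N}\sup|F-\tilde F|,$$
*uniformly in $N$.*

*Proof.* Use the norm $\sum|Y_{ln}|r^n$ modulo $w^{N-1}$, and seek $Y=Y^0+O(w^2)$. On mode $l$, the linearisation $\mathcal D-DF_0(Y^0)$ is triangular in $n$, with uniformly bounded off-diagonal part. Its diagonal entries $n-\sigma lN\mp1$ are nonzero integers.

Outside a block of boundedly many consecutive $n$, these entries are large enough for a Neumann series. Inside the block, use forward substitution. Thus the inverse is bounded uniformly in $l$ and $N$. Contraction gives a bounded solution, and hence the first estimate. The second is Cauchy's estimate in $F$. ∎

### 5.1 Continuation of the generating function

Fix a slope $\alpha\in[-1,1]$. The lines of slope $\alpha$ through $\Sigma$ divide the plane into open strips. Each strip is symmetric about a point $y_c\in\frac{i\pi}4\mathbb Z$. Let $S$ be a closed symmetric substrip of one of them, and $S'$ a narrower one.

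Since $J'(y_c)=0$, (1) gives $s_+=s_-$ at $y_c$. We can thus choose $\tau\in\mathbb C$ so that $Y^S=e^{\tau\mathbf j}Y^0$ is fixed by $\mathsf S$ at $y_c$. Then $Y^S(2y_c-y)=\mathsf SY^S(y)$, and $Y^S$ decays at both ends of $S$.

For complex $N$ put $K=\operatorname{Re}(N(1+i\alpha))$.

**Lemma 8.** *Fix $\sigma$. There is $K_0$ such that the following holds for small $\eta$. Let $N_0>2K_0$ be a half-integer and $\mathbb D=\{K\ge K_0,\ |N|\ge N_0\}$. Let $F$ be admissible, holomorphic in $N\in\mathbb D$ with $\omega=\sigma N$, and $\eta$-close along $Y^S(S)$.*

*Then there is a meromorphic function $M$ on $\mathbb D$, with residues $b_n^\sigma$ at the integers, such that*
$$|M(N)|\le\frac{Ce^{CK+C\eta|N|}\,|e^{-Ny_0}|}{\min(1,\operatorname{dist}(N,\mathbb Z))}\qquad(y_0\in S\cap i\mathbb R).\tag{10}$$
*The series $f(y)=\sum_{n>N_0}b_n^\sigma e^{ny}$ continues from a left half-plane to $S'$, where*
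$$f(y)=\frac1{2\pi i}\int_{\partial\mathbb D}M(N)e^{Ny}\,dN,\qquad|f(y)|\le Ce^{N_0|y|}.\tag{11}$$
*If $K$ is large and $y_1\in S'$ lies in the half-plane of convergence, then*
$$M(N)=\sum_{n>N_0}\frac{b_n^\sigma e^{(n-N)y_1}}{N-n}-\int_{y_1}^{y_1+(1+i\alpha)\infty}f(y)e^{-Ny}\,dy.\tag{12}$$

*Proof.* Write $x=\operatorname{Re}y$, and let $V_l$ denote the Fourier modes of $V$ in $\theta$.

**Step 1: a symmetric solution.** Consider holomorphic functions on $S$ with $Y(-\theta,2y_c-y)=\mathsf SY(\theta,y)$, normed by $\sum_l\sup_Se^{|x|/2}|Y_l|$. The linearisation of (8) on mode $l$ is $\partial_y-l\omega-DF_0(Y^S)$.

For $l\ne0$, integration along lines of slope $\alpha$ inverts $\partial_y-l\omega$ with norm $O(1/(|l|K))$. A Neumann series handles the remaining term when $K_0$ is large.

For $l=0$, variation of constants gives solutions decaying on the left. They are unique up to the span of $\partial_yY^S$ and $\mathbf jY^S$. At $y_c$ these two independent vectors span the $(-1)$-eigenspace of $\mathsf S$. So exactly one solution is symmetric, and it also decays on the right.

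Contraction gives a symmetric solution $Y=Y^S+O(\eta)$ of (8), holomorphic in $N$.

**Step 2: an estimate on half-lines.** On $y=y_0+(1+i\alpha)x$, $x\le x_1$, put
$$\|V\|_\gamma=\sum_l\sup_xe^{-\gamma(x-x_1)}|V_l|.$$
The growth exponents of $\mathcal D-\Lambda$ are $\sigma lK\pm1$. Let $d_\gamma$ be their distance from $\gamma$. Integrate from $-\infty$ for exponents below $\gamma$, and from $x_1$ for the others. If $\|V\|_\gamma$ is finite, this gives
$$\|V\|_\gamma\le C\sum_l|V_l(x_1)|+Cd_\gamma^{-1}\|(\mathcal D-\Lambda)V\|_\gamma.\tag{13}$$
The same formulas let us raise a weight at which $V$ has finite norm, provided no exponent is crossed and the right side of (13) is finite.

Since $\mathcal N(Y)=O(e^{3x/2})$, crossing the exponent $1$ gives
$$Y=(a_1,a_2,0,0)e^y+O(e^{3x/2}).$$
The $a_i$ are holomorphic in $N$, and $a_1^3a_2=a^4(1+O(\eta))$.

**Step 3: the resonant term.** Choose an integer $L\in[K-3,K-\frac32]$. Let $Y_{\le L}$ be the formal solution through degree $L$ with this leading term. Its divisors are bounded away from zero. By contraction, its Fourier–Taylor norm on $|w|\le e^{x_1}$ is $O(e^{x_1})$, for a fixed, sufficiently negative $x_1$.

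The difference $V=Y-Y_{\le L}$ satisfies $(\mathcal D-\Lambda)V=\mathbf AV+\mathbf r$. Here $\mathbf AV=\mathcal N(Y)-\mathcal N(Y_{\le L})$, the norm $\|\mathbf A\|_2$ is small, and $\|\mathbf r\|_{L+1}\le C$. There is no exponent in $(1,K-1)$. Raising the weight step by step and then absorbing in (13), we obtain $\|V\|_{L+1/4}\le C$. Hence $\|\mathbf AV\|_{K-3/4}\le C$.

Write $\operatorname{pr}\mathcal N(Y_{\le L})_\sigma=\sum g_ne^{ny}$, so that $\sum|g_n|e^{nx_1}\le C$. Integrating the equation for $\operatorname{pr}Y_\sigma$ gives
$$\operatorname{pr}Y_\sigma=\tilde Me^{(N-1)y}+\sum_n\frac{g_ne^{ny}}{n-N+1}+\int_{-\infty}^ye^{(N-1)(y-y')}\operatorname{pr}(\mathbf AV)_\sigma\,dy'.\tag{14}$$
For $N\notin\mathbb Z$, $\tilde M$ is the unique constant for which $\operatorname{pr}Y_\sigma-\tilde Me^{(N-1)y}$ is a polynomial in $e^y$ plus $o(e^{(N-1)y})$. So it is independent of $L$. By Cauchy's theorem it is independent of $y_0$.

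Evaluating (14) at $x_1$ shows that $\tilde M$ is meromorphic and obeys (10). Its residue at an integer $N$ is $g_{N-1}$. Since $\mathcal N$ is at least cubic and $N-1\le L+2$, this is the first obstruction for the leading term $(a_1,a_2)$. By homogeneity it equals $\mathsf D(N)b_N^\sigma$, where
$$\mathsf D(N)=(a_1^3a_2/a^4)^{(N-\sigma)/4}(a_1/a)^\sigma\operatorname{diag}(a/a_1,a/a_2).$$
With the principal power, $|\mathsf D^{\pm1}|\le Ce^{C\eta|N|}$. Put $M=\mathsf D^{-1}\tilde M$.

**Step 4: summation.** Choose $y_0$ on one edge of $S$ or the other, according to the sign of $\operatorname{Im}N$. For $y\in S'$ and small $\eta$, (10) gives
$$|M(N)e^{Ny}|\le Ce^{(C+x)K-c|\operatorname{Im}N|}$$
away from the integers. The integral in (11) thus converges and has the stated bound. For very negative $x$, the residue theorem identifies it with the series.

For $y_1$ far to the left, insert (11) into the integral in (12) and take residues. This proves (12) there. Its right side has zero derivative in $y_1$, which gives the general case. ∎

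### 5.2 A relation between the two signs

Take $\alpha_+=1/20$ for $\sigma=1$ and $\alpha_-=2/5$ for $\sigma=-1$, with narrow strips centred at $0$. Both strips pass below $-g$ and above $g$, so we may use the same $Y^S$. Let $M^\pm$ be the resulting functions.

**Lemma 9.** *Suppose one family $F$, depending on $\omega$, satisfies the hypotheses of Lemma 8 for both signs, with $\eta$ small. For $\omega=(\frac1{10}+i)t$ and $t\to+\infty$,*
$$M^+(\omega)=\mathsf C(\omega)M^-(-\omega)+O(e^{-0.13gt}),\qquad|\mathsf C|\le Ce^{0.005gt}.$$
*The matrix $\mathsf C$ depends holomorphically on $F$.*

*Proof.* We compare both symmetric solutions $Y^\pm$ with one invariant surface. Here $K_+=0.05t$ and $K_-=0.3t$. Consider the half-lines $y=(1+i\alpha_\sigma)x$, $x\le x_\sigma$, where $x_+=1.8g$ and $x_-=0.3g$. Then $K_\sigma x_\sigma=0.09gt$. Put $E=e^{-0.135gt}$.

**The invariant surface.** For $n\ge2$, all divisors $n-l\omega\pm1$ have modulus at least one. So the formal solution $\hat Y$ with the same leading term as $Y^\sigma$ converges for small $w$.

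Along characteristics of $\mathcal D$ on which $y$ moves with slope $1/10$, $\operatorname{Im}\theta$ is constant and (8) is an ordinary differential equation. Start at any point of our half-lines and follow the characteristic to the left. It can cross $\operatorname{Re}y=-g$ only at a height in $[-0.4g,-0.01g]$. It can cross $\operatorname{Re}y=g$ only at a height in $[0.01g,0.05g]$. It therefore stays away from $\Sigma$. By Gronwall's inequality, $\hat Y$ extends to a fixed neighbourhood of the half-line, for $|\operatorname{Im}\theta|<1/2$, and $\hat Y=Y^S+O(\eta)$.

The map $e^{i\mathbf j\theta}\hat Y$ parametrises a surface $\mathcal W$ invariant under the autonomous field $F(0,Y)-\omega\mathbf jY$. Changing the leading term only translates $(\theta,y)$. So $\mathcal W$ is the same for both signs.

The same construction gives a $2\times4$ matrix $\Xi=e^y\operatorname{pr}+O(e^{3y})$ solving $\mathcal D\Xi=-\Xi\,DF(\hat Y)$. It has rank two, uniformly near $y=0$. It annihilates $\partial_y\hat Y$ and $(\partial_\theta+i\mathbf j)\hat Y$, because these products are power series in $w$ without constant term that are killed by $\mathcal D$.

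**Distance from the surface.** Put $V=Y^\sigma-\hat Y$ and $N=\sigma\omega$. Apply (13) with $x_1=x_\sigma$ and $\gamma=3K/4$. Since $d_\gamma\to\infty$, absorption gives $\|V\|_{3K/4}\le C$. The expression $\mathcal D(\Xi V)$ is quadratic in $V$, so $\|\mathcal D(\Xi V)\|_{3K/2}\le C$.

Integrate the modes with $\sigma l\le1$ from $-\infty$, and the others from $x_\sigma$. The only nonzero constant at $-\infty$ occurs for $l=\sigma$, and by (14) it is $\tilde M^\sigma$. The argument also applies to nearby parallel lines. For $|y|\le1/t$ we obtain
$$|V|^2=O(E),\qquad\Xi V=\tilde M^\sigma e^{i\sigma\theta+Ny}+O(E).\tag{15}$$

**Reversibility.** Write $Y=Y_e+Y_o$ for the decomposition into the $(+1)$- and $(-1)$-eigenspaces of $\mathsf S$. Near $Y^S(0)$, the surface $\mathcal W$ is a graph $Y_e=\Gamma(Y_o)$ over a fixed ball.

At $\theta=0$, the differential of $Y_e-\Gamma(Y_o)$ at $\hat Y$ has the same kernel as $\Xi$. So (15) gives
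$$Y_e^\sigma(0,y)-\Gamma(Y_o^\sigma(0,y))=C_\sigma(y)\tilde M^\sigma e^{Ny}+O(E),$$
where $C_\sigma$, $C_\sigma^{-1}$ and $C_\sigma'$ are bounded. By symmetry, $Y_e^\sigma(0,y)$ is even in $y$ and $Y_o^\sigma(0,y)$ is odd. Differentiating at $0$, with $v_\sigma=\partial_yY^\sigma(0,0)$, gives
$$-D\Gamma(0)v_\sigma=(NC_\sigma(0)+C_\sigma'(0))\tilde M^\sigma+O(tE).\tag{16}$$

The point $\Gamma(0)\in\mathcal W$ is fixed by $\mathsf S$. The autonomous field at that point, divided by $-\omega$, is therefore a vector $v_0$ in the $(-1)$-eigenspace with $D\Gamma(0)v_0=0$.

Now $v_0$ is close to $\mathbf jY^S(0)$, while both $v_\pm$ are close to the independent vector $\partial_yY^S(0)$. Hence $v_+=c'v_-+c''v_0$ with $c'$ bounded, and
$$D\Gamma(0)v_+=c'D\Gamma(0)v_-.$$
Combining this with (16), we see that $\tilde M^+$ equals a bounded matrix times $\tilde M^-$, plus $O(E)$. The factors $\mathsf D$ cost only $e^{C\eta t}$. ∎

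## 6. Proof of Proposition 4

For the field (7), let $f^\sigma(y;h)=\sum b_N^\sigma(h)e^{Ny}$, summed over large $N$. The *abscissa* of such a series is the supremum of $\operatorname{Re}y$ over its half-plane of convergence. If it is finite, the boundary line contains a singular point.

Suppose Proposition 4 is false, and fix a small $h_0>0$. By (4) and (9),
$$\text{both }f^\pm(\,\cdot\,;h)\text{ have abscissa greater than }-g(h)\text{ for }0<h\le h_0.\tag{17}$$

### Step 1. The gain in (17) is uniform

We show that
$$|b_N^\sigma(h)|\le Ce^{(g(h)-1/4)N}\qquad(0<h\le h_0),\tag{18}$$
with $C$ independent of $h$.

**Size of the orbit.** Put $|Y|_*=\inf_{\tau\in\mathbb R}\max_je^{-j\tau}|Y_j|$. On every branch of the orbit,
$$|Y^0|_*^2\le C\big(1+1/\operatorname{dist}(y,\Sigma)\big).$$
Indeed, by (1) the quantity $m=1+|J|+|s_+|^{1/2}+|s_-|^{1/2}$ obeys this bound. Rescale by $e^{-\tau\mathbf j}$ so that $\max(|v_1|,|v_3|)=\sqrt m$. The invariants $J$ and $s_\pm$ then bound the other two components by $3\sqrt m$.

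For $\Delta\in\{1,\frac12,\frac14,\dots\}$ let $\Omega_\Delta=\{|Y|_*^2<C_0/\Delta\}$. Choose $C_0$ so that this open set contains the orbit wherever $\operatorname{dist}(y,\Sigma)\ge\Delta/50$.

**Resummation.** By Lemma 6(i), the $L$-jet $F^{[L]}$ of $F$ is bounded on compact subsets of $\Omega_\Delta$ for $|\varepsilon|^2\le\Delta/(C_1h_0L)$ and $L$ large. The constant $C_1$ is independent of $\Delta$ and $h_0$.

Expand formally $F=\sum\varepsilon^mF_m$. The coefficient $F_m$ involves only degrees at most $m+3$. Cauchy's estimate with $L=m+3$ and Stirling's formula give
$$\frac{|F_m|}{\Gamma(m/2)}\le C'(\eta_1/\Delta)^{m/2}\qquad(m\ge1).$$
Here $\Gamma$ is the gamma function, and $\eta_1=C_2h_0$ is as small as we wish. The constant $C'$ may depend on $h_0$, $\Delta$ and the compact set, but not on $h\in[0,h_0]$.

For a slope $\alpha\in[-1,1]$ define
$$F^\Delta=F_0+\int_0^{\Delta(1+i\alpha)}e^{-Ns}\sum_{m\ge1}\frac{\sigma^{m/2}F_m\,s^{m/2-1}}{\Gamma(m/2)}\,ds.$$
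This field is admissible and holomorphic in $N$. By the Riemann–Lebesgue lemma, it tends to $F_0$ as $|N|\to\infty$ with $K\ge0$, locally uniformly in $\Omega_\Delta$. By Lemma 8, its generating function $f_\Delta$ continues along every line of slope $\alpha$ at distance at least $\Delta/40$ from $\Sigma$.

**Comparison.** For real $N$, on compact sets,
$$F^{2\Delta}-F^\Delta=O(e^{-\Delta N})\ \text{ in }\Omega_\Delta,\qquad F^{[N]}-F^1=O(e^{-3N/4})\ \text{ in }\Omega_1.$$
The first estimate is immediate. For the second, compare both fields with $\sum_{m\le N-3}\varepsilon^mF_m$.

* For $F^{[N]}$, Cauchy's estimate bounds the difference by $C(C_1h_0)^{N/2-1}$.
* For $F^1$, the terms with $m>N-3$ contribute $O((2\eta_1)^{N/2-1})$.
* In the remaining terms of $F^1$, extend the integral horizontally to infinity. Since $\sum_{m\le N}(\eta_1|s|)^{m/2}\le Ne^{\eta_1|s|N/2}$, this costs $O(Ne^{-(1-\eta_1)N})$.

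The field $F^{[N]}$ has the same obstruction $b_N^\sigma$ as $F$. Apply Lemma 7 to each comparison, with radius $e^{-g-\Delta/4}$ at level $\Delta$, and sum over the finitely many levels. This shows that the coefficients of $f^\sigma-f_\Delta$ are
$$O(e^{(g-\Delta/2)N}).\tag{19}$$

**Conclusion.** Let $\operatorname{Re}y=-g+c$ with $0<c\le1/4$. Some line through $y$ with slope in $[-1,1]$ has distance greater than $c/10$ from $\Sigma$. Indeed, the two columns of $\Sigma$ exclude sets of slopes of length less than $0.3$ each.

Choose $\Delta$ with $2c<\Delta\le4c$. Then $f_\Delta$ continues along this line, and by (19) so does $f^\sigma$, up to and beyond $y$. So the abscissa cannot equal $-g+c$. By (17), it exceeds $-g+1/4$.

For $c=1/4$ we only need $\Delta=1$. By compactness and periodicity, Lemma 8 and (19) bound $f^\sigma$ on $\operatorname{Re}y=-g+1/4$, uniformly in $h$. Cauchy's estimate gives (18).

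### Step 2. Taylor coefficients at $h=0$

From now on $g=g(0)$, and we normalise obstructions with $a(0)$ in place of $a(h)$. On the disc $|h|\le b_1/N$, this changes $b_N^\sigma$ by a factor bounded above and below.

Lemmas 6(ii) and 7 give $|b_N^\sigma|\le e^{(g+o(1))N}$ on that disc. On its positive radius we have (18). The two-constants theorem gives $c>0$ such that $|b_N^\sigma|\le Ce^{(g-2c)N}$ on the disc of half the radius. Writing $b_N^\sigma=\sum_mb_{N,m}^\sigma h^m$, we conclude that
$$|b_{N,m}^\sigma|\le C_me^{(g-c)N}.\tag{20}$$

Lemma 6(ii) also shows that each Taylor coefficient of $\mathbf f$ at $h=0$ converges in a fixed ball in $X$. Indeed, the degree-$L$ part of the $m$-th coefficient has norm $O(L^m)$ at radius $r_0(0)$.

Replace $\mathbf f$ by its Taylor polynomial of degree $m$ in $h$. This leaves $b_{N,i}^\sigma$ unchanged for $i\le m$. Given $\eta$ and a bounded set of $Y$, the resulting field is $\eta$-close to $F_0|_{h=0}$ for $|\omega|\ge N_0$ and $|h|\le h_m$. Here $h_m>0$ depends on $m$, but **$N_0$ does not**.

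We may therefore apply Lemmas 8 and 9 and take Taylor coefficients in $h$. Denote these coefficients by $f_m^\sigma$ and $M_m^\sigma$.

### Step 3. The functions $f_m^+$ are entire

Every point outside $\Sigma$ lies on a line with slope in $[-1,1]$ that misses $\Sigma$. By Lemma 8, the abscissa of $f_m^\sigma$ must therefore be $-g$, $g$ or $+\infty$. By (20) it is at least $g$.

Let $\omega=(\frac1{10}+i)t$. Apply (12) to $f_i^-$ with $y_1=(1+i\alpha_-)g/2$. Since $K_-=0.3t$, we obtain
$$M_i^-(-\omega)=O(e^{-0.15gt})\qquad(i\le m).$$
Lemma 9, Cauchy's estimate in $h$ and Leibniz's rule now give $M_m^+(\omega)=O(e^{-0.13gt})$.

In (11) for $f_m^+$, take $y$ far to the left on the central line, and move the upper boundary ray of $\mathbb D$ onto the ray $N=(\frac1{10}+i)t$. No poles are crossed. The new integral converges locally uniformly in the convex region
$$\tfrac1{10}\operatorname{Re}y-0.13g<\operatorname{Im}y<\tfrac1{20}\operatorname{Re}y+c',$$
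for some $c'>0$. This region contains the far left of the central line, and it contains $y=g$. Hence $f_m^+$ is regular at $g$.

Since $f_m^+(y+i\pi/2)=if_m^+(y)$, it is regular at every point of $\Sigma$ on $\operatorname{Re}y=g$. It is regular at the other points of that line by Lemma 8. Its abscissa thus exceeds $g$, and so is infinite.

### Step 4. Contradiction

Apply (11) to two fixed lines: $\operatorname{Im}y=\pi/4$, and the line of slope $1/20$ through $0$. On these lines and all their translates by $\frac{i\pi}2\mathbb Z$,
$$|f_m^+(y)|\le C_me^{2N_0|\operatorname{Re}y|},$$
with $N_0$ independent of $m$. The lines divide the plane into congruent parallelograms. By the maximum principle, a bound of the same form holds everywhere.

Thus $f_m^+$ is a polynomial in $e^y$ of degree at most $2N_0$. For $N>2N_0$, every Taylor coefficient of $b_N^+$ at $h=0$ vanishes. By (9), $\Phi_N\equiv0$ for all large $N\equiv1\pmod4$. This contradicts Lemma 2 and proves Proposition 4. ∎

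## Appendix. Proof of Lemma 3

Let $\delta=0$, $u=\tanh^2h$ and $\mu_j=\mu(j)$. Put $b=\sum_{i\ge0}u^i/(2i+5)$, so that $h/\tanh h=1+u/3+u^2b$. We have
$$\mu(p)^2=\frac{(3+up^2)\tanh hp}{(3+u)\,p\tanh h}.$$
The addition formulas give
$$\mu_0^2-1=\frac{3u^2b}{3+u},\qquad1-\mu_2^2=\frac{u^2}{(3+u)(1+u)},$$
$$\mu_4^2-1=\frac{u^2(7-u)}{(3+u)(1+6u+u^2)},\qquad\mu_6^2-1=\frac{u^2(21-u)}{(1+u)(1+14u+u^2)},$$
$$\rho^2=\frac{(1+3u)\,[5+u-3(3+u)(1-u)b]}{3\,[9-u^2+3(1-u)^3b]}.$$
The first four expressions increase on $[0,1)$. Since $(1-u)b$ decreases from $1/5$ to $0$, $\rho$ increases from $1/3$ to $1$.

The ratios $q_j=|\ell_j|/\ell_2$ are
$$q_0=\frac{1+\mu_0}{1+\mu_2}\cdot\frac1{3(1+u)b},\qquad q_4=\frac{1+\mu_4}{1+\mu_2}\cdot\frac{1+6u+u^2}{(1+u)(7-u)},\qquad q_6=\frac{1+\mu_6}{1+\mu_2}\cdot\frac{1+14u+u^2}{(3+u)(21-u)}.$$
Both $q_4$ and $q_6$ increase, with $q_4(1)<0.72$ and $q_6(1)<0.24$. By (2),
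$$Z:=4\rho(\chi+1)=(1+2\rho)^2-2(1+\rho^2)^2q_0-4\rho^2q_4-\rho^4q_6.$$
At $u=0$ we have $(q_0,q_4,q_6)=(5/3,1/7,1/63)$, which gives $\chi=-6977/3402$. As $u\to1$, $\chi\to(5-4q_4(1)-q_6(1))/4>0.47$.

Direct evaluation gives the following bounds.

* At $u=0.3$: $0.256<b<0.257$, $0.49<\rho<0.5$, $q_0>1$ and $1/3<q_4<0.34$.
* At $u=0.6$: $b>0.366$, $\rho<0.66$ and $q_4<0.51$.

**The range $u\ge0.3$.** The quantity $(1+\mu_0)/b$ decreases in $b$ and increases in $u$, when these are treated as independent. Endpoint values then give $q_0<1.04$ on $[0.3,0.6]$ and $q_0<0.63$ on $[0.6,1)$. On these intervals, respectively,
$$Z\ge-1.08+4\rho-2.2\rho^2-2.32\rho^4\qquad(0.49\le\rho\le0.66),$$
$$Z\ge-0.26+4\rho-1.4\rho^2-1.5\rho^4\qquad(0.49\le\rho\le1).$$
Both polynomials are concave and positive at the endpoints. So $Z>0$.

**The range $u\le0.3$.** We show that $\tilde Z=Z/(1+\rho^2)^2$ has positive $u$-derivative. At fixed $q_j$,
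$$(1+\rho^2)^3\partial_\rho\tilde Z=4(1+2\rho)(1-\rho-\rho^2)-8\rho(1-\rho^2)q_4-4\rho^3q_6\ge\tfrac53-1.02-0.12>0.$$
The derivatives of $\mu_0^2,-\mu_2^2,\mu_4^2,\mu_6^2$ are at most $0.22,\ 0.2,\ 1.4,\ 12.6$, respectively. Also $b'\ge5b/7$, coefficient by coefficient. It follows that
$$(\log q_0)'<-1.3,\qquad(\log q_4)'<6,\qquad(\log q_6)'<18.$$
In particular $q_0>1$. Since $\rho$ increases,
$$\frac{d\tilde Z}{du}\ge-2q_0'-\tfrac{16}{25}q_4'-\tfrac1{25}q_6'>2.6-1.31-0.18>0.$$
So $\chi+1$ has exactly one zero, which is simple and lies in $0<u<0.3$. At $u=0.3$ we have $h/\tanh h<1.124$, and hence $T>1/4$. This gives $T_*>1/4$.

Finally, $\chi<1$ is equivalent to
$$(1-2\rho)^2<2(1+\rho^2)^2q_0+4\rho^2q_4+\rho^4q_6.$$
This holds because $|1-2\rho|\le\rho\le1$, and at every $u$ either $q_0>1$ or $q_4>1/3$. ∎

## References

1. I. Baldomá, M. J. Capiński, M. Guardia, T. M. Seara, *Breakdown of heteroclinic connections in the analytic Hopf-Zero singularity: rigorous computation of the Stokes constant*, arXiv:2206.13840.
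2. M. Ehrnström, M. A. Johnson, O. Mæhlen, F. Remonato, *On the bifurcation diagram of the capillary-gravity Whitham equation*, arXiv:1901.03534.
3. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
4. G. Iooss, E. Lombardi, *Polynomial normal forms with exponentially small remainder for analytic vector fields*, J. Differential Equations 212 (2005), 1–61.
5. O. Mæhlen, D. S. Seth, *Asymmetric travelling wave solutions of the capillary-gravity Whitham equation*, arXiv:2312.15343.
6. D. S. Seth, *On small-amplitude asymmetric water waves*, arXiv:2405.01315.
7. Y. Wang, S. Yan, M. Zhou, *Asymmetric periodic water waves in finite depth*, arXiv:2609.08150.
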